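\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\ot{\otimes}
\newcommand\op{\mathrm{op}}
\newcommand\uH{\underline{H}}
\newcommand\uL{\underline{L}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\fa{\mathfrak a}
\newcommand\fm{\mathfrak m}
\newcommand\fP{\mathfrak P}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}

\title{The general form of a Hopf-Galois structure on an ambiskew polynomial ring}
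\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the Hopf-Galois structures on a generalized ambiskew polynomial ring that extend a given structure on the base ring $R$, with no assumption on the images of the two variables. If $R$ is stably an Ore domain and its two Hopf algebras have finite global dimension, then every such structure is affine or triangular in suitable coordinates. This holds in any characteristic and for all ambiskew data. For non-resonant data the homological hypothesis is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebra $R$ over an algebraically closed field $k$, together with:
\begin{enumerate}
\item commuting automorphisms $\tau,\omega$ of $R$;
\item an element $c\in R$ with $cr=\tau\omega(r)c$ for all $r\in R$;
\item a scalar $\xi\in k^*$.
\end{enumerate}
The \emph{generalized ambiskew polynomial algebra} $A=A(R,X,Y,\tau,\omega,c,\xi)$ is generated by $R$, $X$ and $Y$, subject to
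\[
Xr=\tau(r)X,\qquad Yr=\omega(r)Y,\qquad XY-\xi YX=c\qquad(r\in R).
\]

Hartwig \cite{Ha} and Brown--Macauley \cite{BM} found when a Hopf algebra structure on $R$ extends to $A$ with $X,Y$ skew-primitive, for $\omega=\tau^{-1}$. Bichon and Garc\'ia Iglesias \cite[Theorems 3.1 and 4.1]{BG} did this for general $\omega$ and for Hopf-Galois structures $\mu\colon R\to R\ot R^{\op}\ot R$, prescribing
\begin{equation}\label{eq:skew}
\mu(X)=X\ot1\ot1-g\ot g^{-1}X\ot1+g\ot g^{-1}\ot X
\end{equation}
and a similar formula for $Y$. Zheng and Zhang \cite{ZZ} treated Ore extensions under the same prescription. For Hopf algebras and \emph{one} variable, the prescription was removed by Brown, O'Hagan, Zhang and Zhuang \cite{BOZZ} for connected $R$, and by Huang \cite{Hu} for noetherian $R$ with $R\ot R$ a domain. Their starting point is that coassociativity bounds the degree of the coproduct of the variable. No such bound holds in two variables, since the plane has automorphisms of arbitrarily large degree.

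We remove the prescription in two variables. The hypotheses below do not involve the unknown structure on $A$.
\begin{enumerate}[label=(H\arabic*)]
\item Every tensor product of copies of $R$ and $R^{\op}$ is a left and right Ore domain.
\item The two Hopf algebras $\uH(R)$ and $\uL(R)$ coacting on $R$ have finite global dimension.
\end{enumerate}
Both hold for coordinate rings of connected algebraic groups, enveloping algebras of finite-dimensional Lie algebras, $U_q(\mathfrak{sl}_2)$, quantum tori and Weyl algebras. Put $Q=\Frac R$. We call the data \emph{resonant} if there are $a,b\ge1$ and $q\in Q^*$ such that
\begin{equation}\label{eq:res}
\tau^a\omega^{-b}(r)=q^{-1}rq\quad(r\in R),\qquad \tau(q)=\xi^bq,\qquad\omega(q)=\xi^aq .
\end{equation}
Theorem \ref{thm:main} gives the following.
\begin{enumerate}[label=(\Alph*)]
\item Under (H1) and (H2), every Hopf-Galois structure on $A$ extending $R$ is either \emph{triangular} (two successive Ore extensions, each given by \eqref{eq:skew} plus a cocycle) or \emph{affine} (a $2\times2$ matrix version of \eqref{eq:skew} plus a cocycle). We give necessary and sufficient conditions on these data.
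\item For non-resonant data (H1) suffices, and no nonlinear change of variables is needed.
\end{enumerate}
There are structures not covered by \cite{Ha,BM,BG} already for $R=k\mathbb Z$. Unlike those papers, we need some hypothesis on $R$: the conclusion is false for arbitrary $R$. We do not know whether (H2) can be dropped for resonant data.

The dichotomy is modelled on the description of algebraic groups acting on the plane that follows from the Jung--van der Kulk theorem. We use MacLane's key polynomials \cite{Mac}, adapted to Ore extensions, and a Hopf version of generic flatness of orbit maps; compare \cite{Sk2}. One difficulty is that a Hopf algebra of infinite global dimension can have a Galois object of finite global dimension, see \cite{Zhu}. So the regularity of $A$ cannot simply be transferred to $\uH(A)$.

Section \ref{sec:HG} collects facts on Hopf modules and on variables that are skew-primitive modulo a subalgebra. Section \ref{sec:deg} studies an invariant degree function on $A$. The main theorem is in Section \ref{sec:main}, and examples are in Section \ref{sec:ex}.

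\subsection*{Notation and conventions}
The characteristic of $k$ is arbitrary, and $\ot=\ot_k$. Summation signs are often omitted, and $g\cdot r=grg^{-1}$. The rank of a left $R$-module $M$ is $\rk M=\dim_Q Q\ot_RM$. We write $\bar a$ for the leading form of an element $a$ of a filtered ring. Elements of graded rings are homogeneous and nonzero whenever a degree or a valuation is applied to them.

\section{Hopf-Galois algebras}\label{sec:HG}

\subsection{Basic facts}
A \emph{Hopf-Galois algebra} is an algebra $N\neq0$ with an algebra map $\mu\colon N\to N\ot N^{\op}\ot N$, $a\mapsto a_{(1)}\ot a_{(2)}\ot a_{(3)}$, such that $(\mu\ot\id\ot\id)\mu=(\id\ot\id\ot\mu)\mu$ and
\[
a_{(1)}a_{(2)}\ot a_{(3)}=1\ot a,\qquad a_{(1)}\ot a_{(2)}a_{(3)}=a\ot1 .
\]
By \cite{Gr,Sch}, $\mu$ makes $N$ a right Galois object over the first, and a left Galois object over the second, of the Hopf algebras
\begin{align*}
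\uH(N)&=\{p\ot q\in N^{\op}\ot N: pq_{(1)}\ot q_{(2)}\ot q_{(3)}=1\ot p\ot q\},\\
\uL(N)&=\{p\ot q\in N\ot N^{\op}: p_{(1)}\ot p_{(2)}\ot p_{(3)}q=p\ot q\ot 1\}.
\end{align*}
The two coactions commute. Passing to $N^{\op}$ and reversing the factors of $\mu$ exchanges them. The group-like elements of $\uL(N)$ are the $g\ot g^{-1}$ with $g$ in the group $G_0(N)$ of units satisfying $\mu(g)=g\ot g^{-1}\ot g$; see \cite[\S2.2]{BG}.

Suppose that $N$ satisfies (H1). The inverse Galois map shows that $N^{\op}\ot N$ is a free left $\uH(N)$-module, so $\uH(N)$ is a right Ore domain. Such a Hopf algebra has bijective antipode \cite[Theorem A]{Sk1}. By symmetry, so has $\uL(N)$. Hence the \emph{structure theorem} \cite[Theorem I]{Schn} applies: every left or right $N$-module with a compatible $\uH(N)$-coaction is free over $N$ on any basis of its coinvariants.

\emph{From now on, except in Lemma \ref{lem:conv} and Section \ref{sec:ex}, $R$ satisfies {\rm(H1)} and $A$ carries a Hopf-Galois structure extending that of $R$.} Being an iterated Ore extension of $R$, the algebra $A$ satisfies (H1), and its units lie in $R$. Put $H=\uH(A)$ and $L=\uL(A)$. For a Hopf-Galois subalgebra $N\subseteq A$ the definitions give
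\[
\uH(N)=H\cap(A\ot N),\qquad \uL(N)=L\cap(N\ot A).
\]
Set $J_N=\uL(N)^{\mathrm{cop}}\ot\uH(N)$ and $J=J_A$. The two coactions combine into one:
\[
\rho\colon A\to A\ot J,\qquad a\mapsto a_{(3)}\ot(a_{(1)}\ot a_{(2)})\ot(a_{(4)}\ot a_{(5)}).
\]
A subspace is \emph{stable} if it is a $J$-subcomodule.

\subsection{Hopf modules}
A \emph{Hopf module} is a left $R$-module with a compatible right $H$-coaction; $\Hom$ refers to this category. An \emph{$L$-Hopf module} is a left $R$-module with a compatible left $L$-coaction. The next lemma has an evident analogue for these.

\begin{lemma}\label{lem:mod}
\begin{enumerate}
\item Hopf modules are torsion-free over $R$, and $A$ is an injective Hopf module.
\item If $\rk M=r<\infty$, then $\Hom(M,A)$ has dimension $r$, and a basis gives an isomorphism $A\ot_RM\to A^r$.
\item If the coaction of $M$ takes values in $M\ot A\ot F$ for a subspace $F\subseteq A$, then every morphism $j\colon M\to A$ has image in $F$. The converse holds if $F$ is stable and $\rk M<\infty$.
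\end{enumerate}
\end{lemma}

\begin{proof}
The structure theorem gives $A\ot_RM\cong A\ot V$ for a vector space $V$ depending exactly on $M$, and $\Hom(M,A)=V^*$. Since $A$ is a free right $R$-module, $M$ embeds in $A\ot_RM$. This proves (1) and (2). For (3), we have $\mu(j(M))\subseteq A\ot A\ot F$; now multiply the first two factors. Conversely, $M$ embeds in $F^r$, and $\mu(F)\subseteq F\ot A\ot F$.
\end{proof}

In particular, a Hopf submodule with torsion quotient is the whole module, and morphism spaces between Hopf modules of finite rank are finite-dimensional.

\subsection{Skew-primitive systems}
Let $N$ be a Hopf-Galois algebra. Take $z_1,\dots,z_n\in N^{\ot3}$ and a multiplicative matrix $\ell_{ij}=\ell_{ij}'\ot\ell_{ij}''\in\uL(N)$, meaning that $\Delta(\ell_{ij})=\sum_l\ell_{il}\ot\ell_{lj}$ and $\varepsilon(\ell_{ij})=\delta_{ij}$. We call $x_1,\dots,x_n$ a \emph{skew-primitive system over $N$} if, for some such data,
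\begin{equation}\label{eq:sys}
\mu(x_i)=x_i\ot1\ot1-\sum_j\ell'_{ij}\ot\ell''_{ij}x_j\ot1+\sum_j\ell_{ij}\ot x_j+z_i .
\end{equation}
For $n=1$ we have $\ell=g\ot g^{-1}$, and this is \eqref{eq:skew} plus $z$.

\begin{lemma}\label{lem:conv}
Let $N$ be any Hopf-Galois algebra, and let $A'\supseteq N$ be generated by $N$ and $x_1,\dots,x_n$. Formula \eqref{eq:sys} extends $\mu$ to a Hopf-Galois structure on $A'$ if and only if it respects the relations of $A'$ and, writing $m$ for multiplication,
\begin{equation}\label{eq:cocycle}
\begin{gathered}
(m\ot\id)z_i=0=(\id\ot m)z_i,\\
z_i\ot1\ot1+(\mu\ot\id\ot\id)z_i=\sum_j\ell_{ij}\ot z_j+(\id\ot\id\ot\mu)z_i .
\end{gathered}
\end{equation}
If $A'=N[x;\theta,\partial]$ with $\theta$ bijective and $\ell=g\ot g^{-1}$, the relations are respected if and only if, for all $r\in N$,
\begin{equation}\label{eq:ore}
\begin{gathered}
\mu\theta(r)=\theta(r_{(1)})\ot r_{(2)}\ot r_{(3)}=g\cdot r_{(1)}\ot g\cdot r_{(2)}\ot\theta(r_{(3)}),\\
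g\cdot r_{(1)}\ot g\cdot r_{(2)}\ot r_{(3)}=\theta(r_{(1)})\ot\theta(r_{(2)})\ot r_{(3)},\\
\begin{aligned}
\mu\partial(r)={}&\partial(r_{(1)})\ot r_{(2)}\ot r_{(3)}+\theta(r_{(1)})g\ot g^{-1}\partial(r_{(2)})\ot r_{(3)}\\
&+gr_{(1)}\ot r_{(2)}g^{-1}\ot\partial(r_{(3)})+z\,\mu(r)-\mu\theta(r)\,z .
\end{aligned}
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Each axiom holds on a subalgebra, so it suffices to test it on the $x_i$. Substituting \eqref{eq:sys}, all terms cancel except those in \eqref{eq:cocycle}. For \eqref{eq:ore}, expand $\mu(x)\mu(r)=\mu\theta(r)\mu(x)+\mu\partial(r)$ in $A'\ot A'^{\op}\ot A'$. Then compare the coefficients of $x$ in each factor, and the constant terms.
\end{proof}

For $z=0$, conditions \eqref{eq:ore} are those of \cite[Theorem 2.8]{ZZ}.

\begin{lemma}\label{lem:form}
Let $N\subseteq A$ be a Hopf-Galois subalgebra satisfying {\rm(H1)}, and let $F\supseteq N$ be a stable $N$-subbimodule of $A$.
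\begin{enumerate}
\item Suppose that the classes of $x_1,\dots,x_n$ form a basis of $(F/N)^{\operatorname{co}H}$ and generate $F/N$ as a left $N$-module. Then they form a left and a right $N$-basis of $F/N$, and the $x_i$ are a skew-primitive system over $N$.
\item If $F/N$ is a free left $N$-module on the class of $y$, then {\rm(1)} applies to $ay$ for some unit $a\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The right coaction of $F/N$ takes values in $\uH(N)$, so the structure theorem gives the first claim. We have $\mu(x_i)-x_i\ot1\ot1\in N\ot H$. The coinvariants form an $L$-subcomodule, so $\mu(x_i)-\sum\ell_{ij}\ot x_j\in L\ot N$ for a multiplicative matrix $(\ell_{ij})$. Together these show that $\ell_{ij}\in\uL(N)$ and
\[
\mu(x_i)=x_i\ot1\ot1+\sum\ell_{ij}\ot x_j+\zeta,\qquad\zeta=\zeta^1\ot\zeta^2\ot\zeta^3\in N\ot A\ot N .
\]
Apply the identity $a_{(1)}\ot a_{(2)}\ot a_{(3)}a_{(4)}\ot a_{(5)}=a_{(1)}\ot a_{(2)}\ot1\ot a_{(3)}$ to $a=x_i$, and reduce the third factor modulo $N$:
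\[
\sum\ell_{ij}\ot x_j\ot1+\zeta^1_{(1)}\ot\zeta^1_{(2)}\ot\zeta^1_{(3)}\zeta^2\ot\zeta^3=0\quad\text{in }N\ot N\ot(A/N)\ot N.
\]
Multiplying the two middle factors gives $\zeta+\sum\ell'_{ij}\ot\ell''_{ij}x_j\ot1\in N^{\ot3}$, which is \eqref{eq:sys}.

(2) By the structure theorem, the rank one free module $A\ot_N(F/N)$ has a coinvariant generator $a\ot y$. Then $a$ is a unit of $A$, so it lies in $R$.
\end{proof}

\begin{lemma}\label{lem:gldim}
Suppose that $N=R[x;\theta,\partial]\subseteq A$, with $\theta$ bijective and $x$ skew-primitive over $R$. If $R$ satisfies {\rm(H2)}, then so does $N$.
\end{lemma}

\begin{proof}
Apply to the first factor of $\mu(x)-x\ot1\ot1$ a linear form with value $1$ at $g$. This gives an element $\hat x\in\uH(N)$ congruent to $g^{-1}\ot x-g^{-1}x\ot1$ modulo $R\ot R$.

Filter $\uH(N)$ by the $x$-degree of the second factor. If $p\ot qx^n$, with $q\in R$, is the leading term of an element, the equation defining $\uH(N)$ gives
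\[
pq_{(1)}g^n\ot g^{-n}q_{(2)}\ot q_{(3)}=1\ot p\ot q .
\]
Hence $g^np\ot q\in\uH(R)$, and $(g^np\ot q)\hat x^n$ has the same leading term. So the $\hat x^n$ are a left $\uH(R)$-basis of $\uH(N)$. Writing leading terms as $p\ot x^nq$ shows likewise that they are a right basis. Thus $\uH(N)$ is an Ore extension of $\uH(R)$ by an automorphism and a skew derivation, and it has finite global dimension \cite[Theorem 7.5.3]{MR}. By symmetry and Lemma \ref{lem:form}(2), the same holds for $\uL(N)$.
\end{proof}

\section{The invariant degree}\label{sec:deg}

For $0\ne a\in A$, let $d(a)$ be the $Y$-degree of $\rho(a)\in A\ot J$ in the first factor. As $\gr_YA\ot J$ is a domain, $d(ab)=d(a)+d(b)$. Moreover $d=0$ on $R$, and $d\ge\deg_Y$ by the counit axiom. The space $F_n=\{d\le n\}$ is the largest stable subspace of $Y$-degree at most $n$.

Put $\cA=\gr_dA$, and let $\pi\colon\cA\to\gr_YA$ be the natural graded algebra map. By the definition of $d$, the map
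\[
\iota=(\pi\ot\id)\rho\colon\cA\to\gr_YA\ot J
\]
is injective. So $\pi$ is nonzero on every nonzero stable subspace of $\cA_n$. Also, all tensor products of copies of $\cA$, $A$ and $A^{\op}$ are domains.

\emph{In this section we assume that $\nu=d(X)$ is positive.} Then $F_0=R$ and $\pi(\bar X)=0$. Since $\cA_\nu\ne0$, there is $f\in A$ with $d(f)=\deg_Yf=\nu$.

\subsection{A key polynomial}
Let $T=Q[X;\tau]$ and $E=\Frac T$. The localization $A_Q=Q\ot_RA$ is an Ore extension $T[Y]$, contained in the Ore extension $P=E[Y]$. The function $d$ extends to $\Frac A$. Put $\cB=\gr A_Q=Q\ot_R\cA$ and $\cB^\circ=\gr P$, and extend $\pi$ to $\cB$. Elements of $\cB^\circ$ can be written both as $\bar X^{-j}b$ and as $b\bar X^{-j}$, with $b\in\cB$. Let $A_{<n}\subseteq A_Q$ and $P_{<n}\subseteq P$ consist of the elements of $Y$-degree less than $n$.

\begin{lemma}\label{lem:key}
There is a monic $\phi\in P$, of $Y$-degree $m\geq1$, with the following properties, where $u=\bar\phi$ and $S=\gr P_{<m}$.
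\begin{enumerate}
\item $S$ is a graded division ring, finite-dimensional over $Q[\bar X^{\pm1}]$. Moreover $\gr P_{<jm}=\bigoplus_{i<j}Su^i$ for all $j$, and $\cB^\circ$ is an Ore extension $S[u]$.
\item $d(\phi)=m$.
\item If $a\in A_Q$ and $\pi(\bar a)\neq0$, then $d(a)=\deg_Ya=m\deg_u\bar a$, and the leading $Y$-coefficient of $a$ lies in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\mathbb N$-graded torsion-free $Q[\bar X]$-module $\gr A_{<n}$ is free. Lifting a homogeneous basis gives a $T$-basis $a_1,\dots,a_n$ of $A_{<n}$ which is \emph{orthogonal}: $d(\sum p_ia_i)=\max d(p_ia_i)$ for $p_i\in T$, hence for $p_i\in E$. So $\gr P_{<n}$ has dimension $n$ over the graded division ring $\gr E=Q[\bar X^{\pm1}]$.

(1) Call $m$ \emph{good} if $S=\gr P_{<m}$ is a subring; it is then a graded division ring. The integer $1$ is good. No $m>\nu$ is good: otherwise $\bar f\in S$ would satisfy a relation $\bar f^n+\sum_{i<n}q_i\bar X^{n-i}\bar f^i=0$, giving $\pi(\bar f)^n=0$.

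Let $m$ be the largest good integer. Choose $\phi$ monic of degree $m$ with $u=\bar\phi\notin S$. By dimension, $S\oplus Su=\gr P_{<2m}$, and this contains $uS$. Also $\sum_{i<j}Su^i=\gr P_{<jm}$ as long as the sum is direct. If directness first failed on adding $Su^j$, then $\sum_{i<j}Su^i$ would be a subring and $jm$ would be good. So it never fails. Finally, write $us=s^\sharp u+s^\flat$. Then $s\mapsto s^\sharp$ is a unital graded endomorphism of $S$, hence injective, and $\deg_u$ is additive on products.

(2), (3) Let $n=jm$ and $\Lambda=\bigoplus_{i<j}A_{<m}\phi^i$. Write $E=T\oplus E^-$, where $E^-$ consists of the fractions of negative degree. Both $A_{<n}$ and $\Lambda$ have $T$-bases made of monic polynomials of degrees $0,\dots,n-1$. So both are complements in $P_{<n}$ to $\bigoplus_{i<n}E^-Y^i$, on which $d$ is bounded above. Hence their intersections with $\{d\le l\}$ have the same $Q$-dimension for large $l$.

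For a $T$-module with an orthogonal basis of degrees $d_i$, this dimension is $\sum_i(\lfloor(l-d_i)/\nu\rfloor+1)$. Summing over $\nu$ consecutive values of $l$, we see that $\sum d_i$ is the same for $A_{<n}$ and for $\Lambda$. For $A_{<n}$ it is at least $\binom n2$, because $d\geq\deg_Y$. For $\Lambda$ it is $m\binom j2d(\phi)+O(j)$. Letting $j\to\infty$ gives $d(\phi)\ge m$.

Now let $d(a)=\deg_Ya=n>0$. Expand $a^m=\sum_{i\le n}c_i\phi^i$ with $c_i\in P_{<m}$. Then $c_n\in T$ is the leading coefficient of $a^m$, and by (1)
\[
nm=d(a^m)\ge d(c_n)+n\,d(\phi)\ge nm .
\]
So $d(\phi)=m$, $c_n\in Q$ and $\deg_u\bar a^m=n$. This proves (3), and (2) follows on taking $a=f$.
\end{proof}

Define a valuation on $\cB^\circ$ by $o(b)=\deg b-m\deg_ub$. Its valuation ring is $\tilde\cB=\bigoplus_iS_{\ge0}u^i$. For $a\in A_Q$ we have $d(a)\ge\deg_Ya\ge m\deg_u\bar a$, so $\cB\subseteq\tilde\cB$. By Lemma \ref{lem:key}(3), the set
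\[
\cC=\{b\in\cB:o(b)=0\}
\]
consists of the homogeneous elements outside $\ker\pi$. In particular $\cA_n\neq0$ implies $m\mid n$.

Let $\gamma=\bar a\in\cC$ have degree $n$. We can divide by $a$ on either side in $A_Q$. No leading forms cancel in this division, since the remainder has leading form of $u$-degree less than $\deg_u\gamma$. Therefore
\begin{equation}\label{eq:div}
\cB=\cB\gamma\oplus\gr A_{<n}=\gamma\cB\oplus\gr A_{<n}.
\end{equation}
We record three consequences.
\begin{enumerate}[label=(\alph*)]
\item If $b\in\cB^\circ$, $\gamma\in\cC$, and $b\gamma$ or $\gamma b$ lies in $\cB$, then $b\in\cB$. Indeed, the remainder in \eqref{eq:div} vanishes by comparison of $u$-degrees.
\item Taking $\gamma=\bar f$ shows that $0\le\rk\cA_n-\rk\cA_{n-\nu}\le\nu$. So every nonzero graded left ideal of $\cB$ has bounded codimension in the $\cB_n$. The ranks themselves are unbounded.
\item $\bar X^j\tilde\cB\subseteq\cB$ for some $j$. Indeed, expand in powers of $\bar f$; the coefficients lie in the finitely generated $Q[\bar X]$-module $\bigoplus_{i<\nu/m}S_{\ge0}u^i$.
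\end{enumerate}

\subsection{Simple Hopf modules}

\begin{proposition}\label{prop:simple}
Every simple Hopf module, and every simple $L$-Hopf module, is isomorphic to $R$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat a simple Hopf module $U$. Suppose that $U\not\cong R$. It embeds in $A$, hence in some $F_n$; take $n$ minimal, so that $n>0$. By Lemma \ref{lem:mod}(3), a basis $j_1,\dots,j_r$ of $\Hom(U,A)$ consists of maps into $F_n$.

For $b\in\cA$, let $d'(b)$ be the $d$-degree, in the last factor, of the right coaction of $b$. Then $\deg-d'$ is a nonnegative valuation on $\cA$. Its prime ideal $\fP=\{d'<\deg\}$ is a Hopf submodule. The space $\fP_i$ is the kernel of the map $\cA_i\to\cA_i\ot A\ot\cA_i$ induced by $\mu$, so $\fP$ is left-right symmetric. The domain $\cT=\cA/\fP$ has ranks of at most linear growth. So its homogeneous elements form a left Ore set, with a graded division ring of fractions $\cD$.

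\smallskip
\textsl{Step 1: a pencil of left ideals.}
The $j_i$ induce maps $\bar j_i\colon U\to\cT_n$. These are linearly independent over $k$. Indeed, if a nonzero combination $j$ induced zero, the coaction of $U$ would take values in $U\ot A\ot F_{n-1}$, and then $j(U)\subseteq F_{n-1}$.

Evaluate the $j_i$ on a $Q$-basis of $Q\ot_RU$. The resulting square matrix is invertible over $A_Q$ by Lemma \ref{lem:mod}(2). Its matrix of degree $n$ parts has left dependent rows over $\cB$, since otherwise every nonzero combination of the rows would have degree at least $n$. Divide a dependence relation by a coefficient of least value for $\deg-d'$, and reduce. This shows that the matrix is singular over the residue ring of the valuation, hence over $\cD$.

In particular $r\ge2$. After renumbering, there is a relation
\[
\bar j_{s+1}=\bar j_1\alpha_1+\dots+\bar j_s\alpha_s,\qquad\alpha_i\in\cD_0,\quad\alpha_1\notin k,
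\]
with $\bar j_1,\dots,\bar j_s$ right independent over $\cD$. The element $\alpha=\alpha_1$ is transcendental over $k$.

Extend the $\bar j_i$ to morphisms $\cT\ot_RU\to\cT$, and put $Z=\bigcap_{2\le i\le s}\ker\bar j_i$. Then $\fa=\bar j_1(Z)$ is a nonzero graded left ideal and a Hopf submodule. Right multiplication by $\alpha$ is a morphism $\fa\to\cT$. So for each $\lambda\in k$, the left ideal $\fa^\lambda=\fa(\alpha-\lambda)$ is a Hopf submodule isomorphic to $\fa$, degree by degree. Moreover
\begin{equation}\label{eq:pencil}
\bigcap_{\lambda\in k}\fa^\lambda=0 .
\end{equation}
Otherwise, right multiplication by the $(\alpha-\lambda)^{-1}$ would give infinitely many independent morphisms between two Hopf modules of finite rank.

\smallskip
\textsl{Step 2: $\fP=0$.}
If not, the ranks of the $\cT_i$ are bounded, by (b). Take $i$ with $\rk\cT_i$ maximal, and $0\ne b\in\fa_p$. Since $\cT_ib\subseteq\fa_{i+p}$, all the $\fa^\lambda_{i+p}$ equal $\cT_{i+p}\neq0$. This contradicts \eqref{eq:pencil}.

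By (b) there is now a constant $C$ such that the quotients $\cA_i/\fa_i^\lambda$ have rank at most $C$. Their composition factors do not depend on $\lambda$. So \eqref{eq:pencil} gives:
\begin{enumerate}
\item[$(*)$] $\cA_i$ has at most $C$ non-isomorphic simple Hopf submodules, and any Hopf submodule with simple socle has rank at most $C$.
\end{enumerate}

\textsl{Step 3: the other side.}
Put $\Gamma_i=\End(F_i)=\Hom(F_i,A)$ and $K=\Frac A$. By Lemma \ref{lem:mod}, $\Gamma_i$ preserves every $L$-Hopf submodule of $F_i$. Also $K\ot_RF_i\cong K\ot\Gamma_i^*$, and this contains $K\ot V$ for each simple $\Gamma_i$-module $V$.

By injectivity of $A$, the space $\Hom(U,A)$ is a simple $\Gamma_n$-module, of dimension $r\ge2$. Hence $F_n$ has no flag of $L$-Hopf submodules with rank one quotients. So some simple $L$-Hopf module is not isomorphic to $R$, and Step 1 applies on the left as well. Enlarging $C$, we get:
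\begin{enumerate}
\item[$(**)$] $\cA_i$ has $\Gamma_i$-stable $R$-submodules of corank at most $C$ whose intersection is zero.
\end{enumerate}

\textsl{Step 4: a bound on the ranks.}
Fix $i$, and put $\Gamma=\Gamma_i$ and $I=\Hom(\cA_i,A)$, an ideal of $\Gamma$. Since $A$ is injective, taking annihilators gives an order-reversing bijection between Hopf submodules of $F_i$ and left ideals of $\Gamma$. The ideal $I$ corresponds to $F_{i-1}$. The ideal $I^2$ corresponds to $\{a:Ia\subseteq F_{i-1}\}$, whose image in $\cA_i$ lies in $\fP=0$ by Lemma \ref{lem:mod}(3).

So $I^2=I$. Hence $I=\sum\Gamma e\Gamma$, for pairwise non-conjugate primitive idempotents $e\in I$.

The Hopf module $eF_i$ corresponds to $\Gamma e$. It embeds in $\cA_i$ and has a simple socle, which determines $e$ up to conjugacy. By $(*)$, there are at most $C$ idempotents $e$, and $\dim\Gamma e\le C$. On the other hand, $e\Gamma$ is a direct summand of the right module $I$. So $K\ot(e\Gamma)^*$ is a submodule of $K\ot I^*\cong K\ot_R\cA_i$ with simple socle. By $(**)$, $\dim e\Gamma\le C$.

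Thus $\rk\cA_i=\dim I\le C^3$ for all $i$, contradicting (b).
\end{proof}

\subsection{The coaction on the graded algebra}
For a subquotient $M$ of $A$ by stable left $R$-submodules, put $M'=\{b\in M:\rho(b)\in M\ot J_R\}$. If $M\ne0$, then $M'\ne0$. Indeed, by Proposition \ref{prop:simple}, the elements whose right coaction takes values in $\uH(R)$ form a nonzero $L$-Hopf module, and this contains a copy of $R$.

So $\cA'=\bigoplus\cA_n'$ is a stable subalgebra, and $\cA'_n$ meets $\cC$ whenever $\cA_n\ne0$. By the structure theorem, $\cA'=R\ot B'$, where $B'$ is the algebra of right coinvariants.

\begin{proposition}\label{prop:N}
Suppose that $\cA'\ne\cA$. Then $\cA'=\bigoplus R\bar x^i$, where $d(x)=m$ and $x$ is skew-primitive over $R$. The subalgebra $N$ generated by $R$ and $x$ is an Ore extension of $R$. Moreover $\bar xS\subseteq S\bar x$ and $\rho(\cA)\subseteq\cA\ot J_N$.
\end{proposition}

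\begin{proof}
\textsl{Step 1.}
Let $e\geq 0$ be a nonzero function on the homogeneous elements of $\cA$ that vanishes on $\cA'$. Assume that $e(bb')=e(b)+e(b')$ and $e(b+b')\le\max(e(b),e(b'))$. Extend $e$ to $\cB^\circ$. We claim that there is a monic $\psi\in S[u]$ of degree $m$ such that
\begin{equation}\label{eq:psi}
\psi S\subseteq S\psi,\qquad e(\psi)=0,\qquad\{b\in\cB:e(b)=0\}\subseteq\bigcup_iS_0\psi^i .
\end{equation}

Put $\lambda=e(\bar X)/\nu$ and $v=\lambda\deg-e$. The valuation $v$ vanishes on $Q[\bar X^{\pm1}]$, hence on its finite extension $S$. If $v(u)<0$, then $v=v(u)\deg_u$; this fails on $\cA'_\nu\cap\cC$, where $v=\lambda\nu\ge0$. So $v\ge0$ on $\cB^\circ$. As $e\neq0$, it follows that $\lambda>0$, and so $v>0$ on $\cA'_\nu$.

By Euclidean division, the two-sided ideal $\{v>0\}$ is $\cB^\circ\psi$ for a monic homogeneous $\psi$. Thus $\psi S\subseteq S\psi$. By (c), $e(\bar X^j\psi^i)\geq0$ for all $i$, so $e(\psi)\ge0$.

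Write $b\in\cB$ as $b'\psi^i$ with $v(b')=0$. Then $b'\in\tilde\cB$ and $e(b)=\lambda\deg b'+i\,e(\psi)$. If $e(b)=0$ and $\deg b>0$, this forces $b'\in S_0$ and $e(\psi)=0$. Applying this to $\cA'$, we see that all degrees occurring in $\cA$, hence in $\cB^\circ$, are multiples of $\deg\psi$. So $\deg\psi=m$, and the claim is proved.

\smallskip
\textsl{Step 2.}
Let $e(b)$ be the total $d$-degree of $\rho(b)$ in the first factor of $L\subseteq A\ot A$ and the last factor of $H\subseteq A\ot A$. It vanishes exactly on $\cA'$, so Step 1 applies.

Since the degrees occurring in $\cA$ generate $m\mathbb Z$, we can choose nonzero $b_1\in\cA'_{(i+1)m}$ and $b_0\in\cA'_{im}$ for some $i$. By \eqref{eq:psi}, $b_1b_0^{-1}\in\cB^\circ$ and $b_0\in\cC$. By (a), $b_1b_0^{-1}\in\cB$. Clearing denominators gives $\cA'_m\ne0$.

By \eqref{eq:psi}, the dimensions of the $B'_n$ are bounded. But in a domain over an algebraically closed field, nonzero finite-dimensional subspaces satisfy $\dim VW\ge\dim V+\dim W-1$. So $\dim B'_n\le1$, and $B'=k[\bar x]$ for some $x\in F_m$. Apply Lemma \ref{lem:form} to the preimage $R+Rx$ of $\cA'_m$ in $F_m$. It shows that $x$ is skew-primitive and that $N$ is an Ore extension and a Hopf-Galois subalgebra.

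Since $\bar x\in S_0\psi$, we may replace $u$ by $\bar x$. Then $uS\subseteq Su$, and \eqref{eq:div} gives $\cB=\bigoplus S'u^i$ with $S'=\gr A_{<m}=S\cap\cB$.

\smallskip
\textsl{Step 3.}
Write $a\in A_Q$ as $\sum a_ix^i$ with $a_i\in A_{<m}$. Give it the lexicographically largest of the bidegrees $(d(a_i),i)$. For $a,b\in A_{<m}$ we have
\[
ab=r+qx,\qquad xb=b'x+b''\qquad(r,q,b',b''\in A_{<m}).
\]
Here $\bar r=\bar a\bar b$, $d(q)<d(r)$ and $\bar b'=\bar b^\sharp$. Also $d(b'')<d(b)+m$, because $uS\subseteq Su$; hence $d(b'')\le d(b)$. So the bidegree defines an algebra filtration, with associated graded ring $\bigoplus S'u^i\cong\cB$. The elements of $A$ whose bidegree has first component zero are those of $A\cap Q\ot_RN=N$.

Define $e'$ as we defined $e$, using the bidegree in place of $d$ and keeping its first component. Then $e'$ is additive on products, and $e'(b)=0$ if and only if $\rho(b)\in\cA\ot J_N$. Suppose that $e'\ne0$. Step 1 applies to $e'$, and the resulting $\psi$ lies in $S_0u$, since $e'(u)=0$. By \eqref{eq:psi}, $e'$ then vanishes only on $\cA'$.

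Take $n$ minimal with $\cA_n\ne\cA'_n$. Then $F_{n-1}\subseteq N$ and $\cA_n/\cA'_n=F_n/(F_n\cap N)$. Let $a\in F_n$ represent a nonzero element of $(\cA_n/\cA_n')'$. Then
\[
\mu(a)\in(R\ot R\ot F_n+L\ot N)\cap(F_n\ot R\ot R+N\ot H).
\]
The first space shows that the right coaction of $\bar a$ takes values in $\uH(N)$. The second shows that its left coaction takes values in $\uL(N)$. So $e'(\bar a)=0$ although $\bar a\notin\cA'$, a contradiction. Hence $e'=0$.
\end{proof}

\subsection{Regularity}

\begin{proposition}\label{prop:reg}
Assume {\rm(H2)}, or that the data are non-resonant. Then $S=\bigoplus_{i\in\mathbb Z}Qt^i$ for some $t$ of positive degree, and $\cB=\bigoplus_{i,j\ge0}Qt^iu^j$. In the non-resonant case one can take $t=\bar X$ and $u=\bar Y$.
\end{proposition}

\begin{proof}
$\diamondsuit$ \textit{The non-resonant case.}
In $\cB$ we have $\bar X\bar Y=\xi\bar Y\bar X$. Suppose that the $\bar X^i\bar Y^j$ are dependent over $Q$. A shortest homogeneous relation among Laurent monomials can be written as $1+\sum q_l\bar X^{a_l}\bar Y^{-b_l}=0$, with $a_l,b_l\ge1$. Conjugate it by $\bar X$, $\bar Y$ or an element of $Q^*$, and subtract. By minimality, each term commutes with $\bar X$, $\bar Y$ and $Q$. This is \eqref{eq:res}.

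So the monomials are independent, and they form a basis of $\cB$. Then $m=1$, and we may take $\phi=Y$.

\smallskip
$\diamondsuit$ \textit{Flatness.}
Assume (H2). By Proposition \ref{prop:N} and Lemma \ref{lem:gldim}, $\rho(\cA)\subseteq\cA\ot J'$, where $J'=J_R$ or $J'=J_N$. In both cases the trivial $J'$-module has a finite projective resolution.

Put $D=\Frac(\gr_YA)$. By (H1), $D\ot J'$ embeds in a division ring $\mathbb D$. Through $\iota$, the ring $\mathbb D$ is flat over $\cA$: it is torsion-free over the graded ring of fractions of $\cA$, which is a skew Laurent ring over a division ring. Also $\cA\ot J'$ is a free left $\cA$-module through $\rho$. So $\mathbb D\ot J'$ is a flat left $\cA$-module through
\[
(\iota\ot\id)\rho=(\id\ot\Delta)\iota .
\]
Through $\id\ot\Delta$, the space $\mathbb D\ot J'$ is a free left $D\ot J'$-module. This follows from the bijection $w\ot h\mapsto h_{(1)}w\ot h_{(2)}$. Hence its direct summand $D\ot J'$ is a flat left $\cA$-module through $\iota$.

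Tensoring the resolution of $k$ with $D$, we conclude that $D$ has finite flat dimension as a left $\cA$-module through $\pi$.

\smallskip
$\diamondsuit$ \textit{Localization.}
Let $b\in\cB$ and $\gamma\in\cC$, and put $I=\{w\in\cB:wb\in\cB\gamma\}$. By \eqref{eq:div}, $\cB/I$ is finitely generated over $Q[\bar X]$. So $\cB_n=I_n+\bar X\cB_{n-\nu}$ for large $n$. Taking $n$ divisible by $\nu$ shows that $I$ meets $\cC$. Thus $\cC$ is a left Ore set.

The ring $\cO=\cC^{-1}\cB$ is graded local, with maximal ideal $\fm=\{o>0\}$. Its residue ring $\kappa\subseteq D$ is a graded division ring. The $\cO$-module $D$ has finite flat dimension, and
\[
\Tor_i^\cO(\kappa,D)=\Tor_i^\cO(\kappa,\kappa)\ot_\kappa D .
\]
So there is a largest $p$ with $\Tor^\cO_p(\kappa,\kappa)\ne0$.

The graded module $\cO/\cO\bar X$ has finite length. Indeed, $\cB/\cB\bar X$ has bounded Hilbert function, while $\bar f$ acts injectively on each $\cC$-torsion-free subquotient. In particular $\fm$ is finitely generated as a left ideal, and a shift of $\kappa$ embeds in $\cO/\cO\bar X$. Since $\Tor_{p+1}(\kappa,-)$ vanishes on modules of finite length, $\Tor_p(\kappa,\kappa)$ embeds in $\Tor_p(\kappa,\cO/\cO\bar X)$. Hence $p\le1$.

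So $\Tor_1(\kappa,\fm)=0$. The kernel $Z$ of a minimal free cover of $\fm$ therefore satisfies $Z=\fm Z$, and it vanishes because $\bigcap\fm^i=0$. Thus $\fm$ is free, and $\fm=\cO\varpi$ because $\cO$ is an Ore domain.

\smallskip
$\diamondsuit$ \textit{Conclusion.}
By induction on $o$, each homogeneous element of $\cO$ is a unit times $\varpi^i$. An element $b=b'\bar X^{-j}$ of $\tilde\cB$ therefore has the form $\gamma\varpi^{i}\gamma'$, with $\gamma,\gamma'$ units of $\cO$. Here $i\ge0$, since $o(b)\ge0$. So $b\in\cO$, and $b\in\cB$ by (a). Thus $\cB=\tilde\cB$ and $S_0=\cB_0=Q$. Take for $t$ an element of $S$ of least positive degree.
\end{proof}

\section{Ambiskew Hopf-Galois algebras}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $R$ be a Hopf-Galois algebra satisfying {\rm(H1)}, and let $A=A(R,X,Y,\tau,\omega,c,\xi)$. Assume {\rm(H2)}, or that the data are non-resonant. For every Hopf-Galois structure on $A$ extending that of $R$, there are $x,y\in A$ such that the $x^iy^j$ form a left $R$-basis of $A$ and one of the following holds.
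\begin{enumerate}
\item \emph{Triangular type.} We have $N=R[x;\theta,\partial]$ and $A=N[y;\theta',\partial']$, with $\theta,\theta'$ automorphisms, and
\begin{align*}
\mu(x)&=x\ot1\ot1-g\ot g^{-1}x\ot1+g\ot g^{-1}\ot x+z,\\
\mu(y)&=y\ot1\ot1-h\ot h^{-1}y\ot1+h\ot h^{-1}\ot y+z',
\end{align*}
where $g,h\in G_0(R)$, $z\in R^{\ot3}$ and $z'\in N^{\ot3}$.
\item \emph{Affine type.} The pair $x,y$ is a skew-primitive system \eqref{eq:sys} over $R$. Moreover, for some $q\in k^*$ and $\eta\in k$,
\[
yx-qxy-\eta x^2\in R+Rx+Ry=R+xR+yR .
\]
\end{enumerate}
For non-resonant data one can arrange that $R+Rx+Ry=R+RX+RY$.

Conversely, formulas of type {\rm(1)} define a Hopf-Galois structure if and only if \eqref{eq:cocycle} and \eqref{eq:ore} hold at both steps. Formulas of type {\rm(2)} do so if and only if \eqref{eq:cocycle} holds and they respect the displayed relation and those between $x,y$ and $R$.
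\end{theorem}

\begin{proof}
The converse is Lemma \ref{lem:conv}. For the direct statement we distinguish three cases.

\smallskip
$\diamondsuit$ \textit{The case $d(X)=0$.}
Here $N=F_0=R[X;\tau]$ is stable and $d=d(Y)\deg_Y$, so $N+NY$ is stable. On $N$, the function $\deg_X\circ\rho$ is additive and vanishes on $R$. It is therefore a positive multiple of $\deg_X$, and $R+RX$ is stable. Apply Lemma \ref{lem:form}(2) over $R$ and then over $N$. This gives type (1), with $x,y$ unit multiples of $X,Y$.

\smallskip
Now let $d(X)>0$. By Proposition \ref{prop:reg}, $\cB=\bigoplus Qt^iu^j$, where $\deg u=m$ divides $n=\deg t$. The module $\cA'_m$ has rank $1$ or $2$.

\smallskip
$\diamondsuit$ \textit{The case $\rk\cA'_m=2$.}
Then $n=m$ and $\cA'_m=\cA_m$. Since $\cB_m$ generates $\cB$, we get $\cA=\cA'=R\ot B'$. Here $B'$ is a domain generated by the plane $B'_m$, with $\dim B'_{im}=i+1$.

So $B'$ has a quadratic relation, of rank two as $B'$ is a domain. Choose a basis $\bar x,\bar y$ of $B'_m$ in which this relation has no term $\bar y^2$. It then reads $\bar y\bar x=q\bar x\bar y+\eta\bar x^2$ with $q\neq0$. The $\bar x^i\bar y^j$ span $B'$, so they form a basis. Lift $\bar x,\bar y$ to $F_m=F_{2m-1}$ and apply Lemma \ref{lem:form}(1) to $F_m$. This gives type (2).

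\smallskip
$\diamondsuit$ \textit{The case $\rk\cA'_m=1$.}
Let $x\in F_m$ lift a coinvariant generator of $\cA'_m$. By Lemma \ref{lem:form}, $x$ is skew-primitive and $N=R[x;\theta,\partial]$ is a Hopf-Galois subalgebra. As $\cA'_m$ meets $\cC$, we may take $u=\bar x$.

We have $uQ=Qu$ and $ut\in Q^*tu$. If $n>m$, the latter holds because $S_{n+m}=0$. If $n=m$, then $\cA'\ne\cA$, and it holds by Proposition \ref{prop:N}.

The Hopf module $F_n/(F_n\cap N)$ has rank one, so it is isomorphic to $R$ by Proposition \ref{prop:simple}. Let $y\in F_n$ lift a coinvariant generator. Then $\bar y\in Q^*t+Qu^{n/m}$. So the $\bar x^i\bar y^j$ form a basis of $\cB$, and the $x^iy^j$ form a $Q$-basis of $A_Q$. Furthermore
\[
\bar y\bar x\in Q\bar x\bar y+Q\bar x^{n/m+1},\qquad F_{n+m-1}=F_n .
\]
Hence $yx$ lies in $Q\ot_RF$, where $F=N+Ny=NF_n$. Now $F$ is stable, so $A/F$ is torsion-free and $yx\in F$. Thus $F$ is an $N$-bimodule.

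By Lemma \ref{lem:form}, $y$ is skew-primitive over $N$, and $N[y;\theta',\partial']$ is a Hopf-Galois subalgebra with $\theta'$ bijective. The quotient of $A$ by this subalgebra is a torsion Hopf module, hence zero. The element $h\in G_0(N)$ is a unit, so it lies in $R$. This gives type (1).

\smallskip
Finally, suppose that the data are non-resonant and $d(X)>0$. Then $m=d(Y)=1$, $n=d(X)$, and the $\bar X^i\bar Y^j$ form a basis of $\cB$. If $n=1$, then $R+Rx+Ry=F_1=R+RX+RY$. If $n>1$, then $R+Rx=F_1=R+RY$, and $y$ can be chosen to be a unit multiple of $X$.
\end{proof}

The structures of \cite[Theorem 4.1]{BG} are those of type (1) with $x=X$, $y=Y$ and $z=z'=0$. For Hopf algebras we obtain a two-variable counterpart of the theorem of \cite{Hu}.

\begin{corollary}\label{cor:hopf}
Let $R$ be a Hopf algebra satisfying {\rm(H1)}. Assume that $R$ has finite global dimension, or that the data are non-resonant. Then every Hopf algebra structure on $A$ with $R$ as a Hopf subalgebra has one of the following forms, in coordinates as in Theorem \ref{thm:main}.
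\begin{enumerate}
\item $\Delta(x)=x\ot1+g\ot x+w$ and $\Delta(y)=y\ot1+h\ot y+w'$, where $g,h\in G(R)$, $w\in R\ot R$ and $w'\in N\ot N$.
\item $\Delta(x_i)=x_i\ot1+\sum_jt_{ij}\ot x_j+w_i$, where $(x_1,x_2)=(x,y)$, the matrix $(t_{ij})$ over $R$ is multiplicative, and $w_i\in R\ot R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\uH(R)\cong\uL(R)\cong R$ and $\Delta=(\id\ot\varepsilon\ot\id)\mu$.
\end{proof}

\section{Examples}\label{sec:examples}\label{sec:ex}

\subsection{The example $R=k\mathbb Z$}
Let $\operatorname{char}k\ne2$ and $R=k[g^{\pm1}]$. Take $\tau(g)=\omega(g)=-g$, $\xi=-1$ and $c=0$. Put $a=X\ot1$ and $b=g\ot X$, so that $ab=-ba$, and define
\[
\Delta(X)=a+b,\qquad\Delta(Y)=Y\ot1+g^3\ot Y+ab^2-a^2b .
\]
Each of $Y\ot1$, $g^3\ot Y$ and $ab^2-a^2b$ anticommutes with $\Delta(X)$ and with $\Delta(g)$. Since $X$ and $X^2$ are skew-primitive, $\Delta$ is coassociative. So $A$ is a graded Hopf algebra, with $\deg X=1$ and $\deg Y=3$.

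Now $(a+b)^3=a^3+b^3+ab^2+a^2b$, so no element $Y+\lambda X^3$ is skew-primitive. Hence all skew-primitive elements of degree at most $3$ lie in $R[X]$, and $A$ is not generated by $R$ and skew-primitive elements. This structure is triangular, and no change of variables gives it the form studied in \cite{Ha,BM,BG}.

\subsection{The example $R=\mathcal O(GL_2)$}
The Hopf algebra $A=R[X,Y]=\mathcal O(k^2\rtimes GL_2)$ is of affine type. It is not of triangular type, since the Hopf subalgebra $N$ would give a one-dimensional normal subgroup of translations. So both types are needed.

\subsection{A base ring for which the theorem fails}
Let $\operatorname{char}k=p>0$ and $R=k[s]/(s^p)$, with $s$ primitive. Make the polynomial ring $A=R[X,Y]$ a Hopf algebra by
\[
\Delta(X)=X\ot1+1\ot X+s\ot X^p,\qquad\Delta(Y)=Y\ot1+1\ot Y+s\ot Y^p .
\]
Suppose that it had one of the forms in Corollary \ref{cor:hopf}. Then one or two members $x_i$ of a coordinate system would satisfy $\Delta(x_i)\in x_i\ot1+\sum t_{ij}\ot x_j+R\ot R$.

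Let $\alpha\colon A\to R$ and $\beta\colon A\to k[X,Y]$ be the Hopf algebra maps killing $X,Y$ and $s$ respectively. Put $f_i=\beta(x_i)$. The $f_i$ are additive up to constants, and their linear parts are independent. Applying $\beta\ot\alpha$ to $\Delta(x_i)$ shows that $x_i\in f_i+R$. Applying $\alpha\ot\beta$ then shows that
\[
(X^p\partial_X+Y^p\partial_Y)f_i\in k+\sum_jkf_j .
\]
The left side is a nonzero combination of $X^p$ and $Y^p$. But every nonconstant element of the right side has a nonzero linear part. So Theorem \ref{thm:main} does not extend to arbitrary $R$.

\begin{thebibliography}{BOZZ}

\bibitem[BG]{BG} J. Bichon and A. Garc\'ia Iglesias, \emph{Hopf-Galois structures on ambiskew polynomial rings}, arXiv:1910.14363.

\bibitem[BM]{BM} K. A. Brown and M. Macauley, \emph{Ambiskew Hopf algebras}, arXiv:1112.3528.

\bibitem[BOZZ]{BOZZ} K. A. Brown, S. O'Hagan, J. J. Zhang and G. Zhuang, \emph{Connected Hopf algebras and iterated Ore extensions}, J. Pure Appl. Algebra 219 (2015); arXiv:1308.1998.

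\bibitem[Gr]{Gr} C. Grunspan, \emph{Quantum torsors}, arXiv:math/0204280.

\bibitem[Ha]{Ha} J. T. Hartwig, \emph{Hopf structures on ambiskew polynomial rings}, arXiv:math/0510375.

\bibitem[Hu]{Hu} H. Huang, \emph{Hopf Ore extensions}, arXiv:1902.02237.

\bibitem[Mac]{Mac} S. MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. 40 (1936), 363--395.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Amer. Math. Soc., 2001.

\bibitem[Sch]{Sch} P. Schauenburg, \emph{Quantum torsors with fewer axioms}, preprint, 2003.

\bibitem[Schn]{Schn} H.-J. Schneider, \emph{Principal homogeneous spaces for arbitrary Hopf algebras}, Israel J. Math. 72 (1990), 167--195.

\bibitem[Sk1]{Sk1} S. Skryabin, \emph{New results on the bijectivity of antipode of a Hopf algebra}, J. Algebra 306 (2006), 622--633.

\bibitem[Sk2]{Sk2} S. Skryabin, \emph{Flatness of Noetherian Hopf algebras over coideal subalgebras}, arXiv:2001.02848.

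\bibitem[ZZ]{ZZ} H. Zheng and L. Zhang, \emph{Hopf-Galois algebras and their Poisson structures}, arXiv:2005.13322.

\bibitem[Zhu]{Zhu} R. Zhu, \emph{Artin-Schelter Gorenstein property of Hopf Galois extensions}, arXiv:2501.02828.

\end{thebibliography}

\end{document}
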